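# Kawarabayashi's conjecture on $K_r^-$-factors holds for every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K_r^-$ be the complete graph $K_r$ minus an edge. Kawarabayashi conjectured that, for $r\ge4$, every graph whose order $n$ is divisible by $r$ and whose minimum degree is at least $\bigl(1-\frac{r-1}{r(r-2)}\bigr)n$ has a $K_r^-$-factor. He proved the case $r=4$, and Cooley, Kühn and Osthus proved the conjecture for sufficiently large $n$. We prove it for all $n$. More generally, for all $r\ge5$ and $n\ge rk$ we determine the exact minimum degree that forces $k$ disjoint copies of $K_r^-$. We do the same for $K_r$ minus a matching of at most $r/1000$ edges. The proofs use only the Hajnal–Szemerédi theorem and exchanges of at most four vertices.

## 1. Introduction

An *$H$-factor* of a graph $G$ is a family of vertex-disjoint copies of $H$ covering $V(G)$. For $n$ divisible by $|H|$, let $\delta(H,n)$ be the least integer such that every $n$-vertex graph of at least this minimum degree has an $H$-factor. The *critical chromatic number* of $H$ is
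$$\chi_{cr}(H)=\frac{(\chi(H)-1)|H|}{|H|-\sigma(H)},$$
where $\sigma(H)$ is the least size of a colour class in a $\chi(H)$-colouring of $H$.

### Previous results

Hajnal and Szemerédi [3] proved that $\delta(K_r,n)=(1-1/r)n$ for every $n$ divisible by $r$. Komlós [8] showed that minimum degree $(1-1/\chi_{cr}(H))n$ forces an almost perfect $H$-packing. Kühn and Osthus [10] determined $\delta(H,n)$ up to an additive constant for every $H$.

We have $\chi_{cr}(K_r^-)=r(r-2)/(r-1)$. Kawarabayashi [4] conjectured that minimum degree $(1-1/\chi_{cr}(K_r^-))n$ forces a $K_r^-$-factor whenever $r\ge4$ and $r\mid n$. The following was known.

* Kawarabayashi [4] proved the case $r=4$: every graph of order $4k$ and minimum degree at least $5k/2$ has a $K_4^-$-factor. In [5] he also considered $k$ disjoint copies of $K_r^-$ in graphs of order $n\ge rk$, and treated $r=4$.
* Kühn and Osthus [9] proved the conjecture with an error term $o(n)$ in the degree.
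* Cooley, Kühn and Osthus [1] proved it for $n\ge n_0(r)$. Their proof rests on the regularity method, so $n_0(r)$ is enormous. They report that Cooley's MPhil thesis removes the additive constant for a further class of graphs $H$, again for large $n$.

To my knowledge, the full conjecture was open for every $r\ge5$.

### New results

**Theorem 1.** *Let $r\ge4$. Every graph $G$ whose order $n$ is divisible by $r$ and which satisfies*
$$\delta(G)\ge\Bigl(1-\frac{r-1}{r(r-2)}\Bigr)n$$
*has a $K_r^-$-factor.*

We prove this for $r\ge5$, and quote the case $r=4$ from [4]. Our argument gives a more general statement.

For $0\le i\le s$, let $T_{s,i}$ be $K_{s+i}$ minus a matching of $i$ edges. Thus $T_{s,0}=K_s$ and $T_{s,1}=K_{s+1}^-$, and $\chi(T_{s,i})=s$. Call a pair of integers $(r,j)$ *admissible* if
$$j=1\text{ and }r\ge5,\qquad\text{or}\qquad j\ge2\text{ and }r\ge1000j.$$

**Theorem 2.** *Let $(r,j)$ be admissible, and let $s=r-j$, $k\ge1$ and $n\ge sk$. Let $G$ be an $n$-vertex graph with*
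$$\delta(G)\ge n-\frac{n-k}{s-1}.\tag{1}$$
*Then $G$ has $k$ disjoint subgraphs, each isomorphic to one of $T_{s,0},\dots,T_{s,j}$, which together cover $\min\{n,rk\}$ vertices. In particular, if $n\ge rk$, then $G$ contains $k$ disjoint copies of $K_r$ minus a matching of $j$ edges. The bound (1) is best possible for all these values of $r,j,k,n$.*

Condition (1) is exactly the threshold for $k$ disjoint copies of $K_s$. Theorem 2 follows from the next result, which says that such cliques can be traded for larger graphs.

**Theorem 3.** *Let $(r,j)$ be admissible and let $s=r-j$. Let $G$ be an $n$-vertex graph with*
$$\delta(G)\ge n-\frac{n+1}{r-5/4}\quad\text{if }j=1,\qquad\qquad \delta(G)\ge n-\frac{n}{s-1}\quad\text{if }j\ge2.$$
*If $G$ contains $k$ disjoint copies of $K_s$, then it has $k$ disjoint subgraphs, each isomorphic to one of $T_{s,0},\dots,T_{s,j}$, which together cover $\min\{n,rk\}$ vertices.*

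For $r\ge6$ we have $r-5/4<\chi_{cr}(K_r^-)$. So Theorem 3 also applies in a range of linear length below the threshold of Theorem 1. In that range, with $r\mid n$, the graph $G$ has a $K_r^-$-factor if and only if it has $n/r$ disjoint copies of $K_{r-1}$.

Cooley, Kühn and Osthus asked for which graphs $H$ the additive constant in the Kühn–Osthus theorem can be omitted. We answer the all-$n$ version of this question for graphs that are close to complete.

**Corollary 4.** *Let $H$ have $r$ vertices and chromatic number $r-j$, where $j\ge1$, $r\ge1000j$ and $r>j^2$. Then*
$$\delta(H,n)=\bigl\lceil(1-1/\chi_{cr}(H))\,n\bigr\rceil\quad\text{for every $n$ divisible by $r$}$$
*if and only if the complement of $H$ has a matching of $j$ edges.*

The packings in Theorem 2 can be found in polynomial time (Section 6).

Two ideas come from earlier work. Komlós [8] also starts from a Hajnal–Szemerédi clique cover and improves it. The counting of "solo" neighbours is modelled on Kierstead and Kostochka's proof [6] of the Hajnal–Szemerédi theorem.

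Section 2 deduces the other results from Theorem 3, which is proved in Sections 3–5. Section 5 is not needed for Theorem 1.

## 2. Deductions from Theorem 3

We use the following form of the Hajnal–Szemerédi theorem [3]; see [2, 6] for short proofs.

> If a graph has maximum degree less than an integer $D$, then its vertex set can be partitioned into $D$ independent sets whose sizes differ by at most one.

**Proof of Theorem 2.** Put $D=n-\delta(G)$. The complement of $G$ has maximum degree $D-1$, and (1) says that $n\ge(s-1)D+k$.

Let $D'=\max\{D,k\}$. Since $n\ge sk$, we also have $n\ge(s-1)D'+k$. Partition $V(G)$ into $D'$ cliques whose sizes differ by at most one. If fewer than $k$ of them had size at least $s$, then all would have size at most $s$, giving $n\le(s-1)D'+k-1$. Hence $G$ contains $k$ disjoint copies of $K_s$.

If $j\ge2$, Theorem 3 now applies. So let $j=1$, and suppose first that $n\le rk+r-2$. Then
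$$(r-2)D\le n-k\le\frac{(r-1)n+r-2}{r}\le\frac{r-1}{r}(n+1).$$
For $r\ge5$ we have $\frac{r(r-2)}{r-1}=r-1-\frac1{r-1}\ge r-\frac54$. Thus $(r-\frac54)D\le n+1$, and Theorem 3 applies.

If $n>rk+r-2$, let $a=\lfloor(n-rk)/(r-1)\rfloor$. Add $a$ new vertices, each adjacent to all other vertices, and replace $k$ by $k+a$. This changes neither $D$ nor $n-k$, and the new value of $n-rk$ lies in $[0,r-2]$. By the previous case, the new graph has $k+a$ disjoint copies of $K_r^-$. At least $k$ of them lie in $G$.

For sharpness we use the standard construction (compare [1, 8]). Take the complete $s$-partite graph on $n$ vertices with one part of size $k-1$ and the other parts as equal as possible. Its minimum degree is
$$n-\Bigl\lceil\frac{n-k+1}{s-1}\Bigr\rceil=\Bigl\lceil n-\frac{n-k}{s-1}\Bigr\rceil-1.$$
Every subgraph of chromatic number $s$ meets the part of size $k-1$, so there are no $k$ disjoint such subgraphs. ∎

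**Proof of Theorem 1.** For $r\ge5$, apply Theorem 2 with $j=1$ and $k=n/r$. The case $r=4$ is Kawarabayashi's theorem [4]. ∎

**Proof of Corollary 4.** Let $s=r-j$. Since $r<2s$, we have $\sigma(H)=1$. So for $n=rk$,
$$(1-1/\chi_{cr}(H))\,n=n-\frac{n-k}{s-1}.$$
If the complement of $H$ has a matching of $j$ edges, then $H$ is a spanning subgraph of $T_{s,j}$. The formula then follows from Theorem 2 and the construction above.

Suppose there is no such matching. Then $j\ge2$, because $H$ is not complete. Let $k=\lceil(s-1)/j\rceil$ and $n=rk$, so that $n-k\ge(s-1)(k+1)$. Form $G$ from $K_n$ by deleting all edges inside each of $s-1$ disjoint sets of size $k+1$. Then $G$ satisfies (1).

In an $H$-factor of $G$, each of these sets would contain two vertices of the same copy of $H$. The resulting $s-1$ non-edges are disjoint, and each copy contains at most $j-1$ of them. Hence
$$s-1\le(j-1)k\le\frac{(j-1)(s+j-2)}{j}.$$
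This gives $s-1\le(j-1)^2$, so $r\le j^2-j+2\le j^2$, a contradiction. ∎

## 3. Optimal packings

In Sections 3–5 we work in the complement $\Gamma$ of $G$. **All edges, neighbours and degrees now refer to $\Gamma$.** Put $D=n-\delta(G)$, so that every degree is at most $D-1$.

We write $d(u,W)$ for the number of neighbours of $u$ in $W$, $e(W)$ for the number of edges inside $W$, and $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. We abbreviate $W\cup\{u\}$ and $W\setminus\{w\}$ to $W+u$ and $W-w$. A set *induces a matching* if it induces a graph of maximum degree at most one.

A *tile* is a set $W$ with $s\le|W|\le r$ that induces a matching with at most $|W|-s$ edges. Equivalently, $G[W]$ has a spanning copy of $T_{s,|W|-s}$. We use the following terms for a tile $W$.

* It is *full* if $|W|=r$, and *short* otherwise.
* It is *tight* if it is full and $e(W)=j$.
* It is *loose* if it is full and $e(W)<j$.
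* An *end* of $W$ is an endpoint of an edge inside $W$.

A *packing* is a family of $k$ disjoint tiles. By the hypothesis of Theorem 3, a packing exists. Vertices not covered by a packing are *free*. A packing is *maximum* if it covers as many vertices as possible. It is *optimal* if it is maximum and, subject to this, has as few edges inside its tiles as possible.

Suppose that Theorem 3 fails. Then a maximum packing covers fewer than $\min\{n,rk\}$ vertices. So **every maximum packing has both a free vertex and a short tile**.

If $u$ is free and $w$ lies in a tile $W$, then *swapping $u$ and $w$* means replacing $W$ by $W-w+u$.

**Lemma 5.** *Let $u$ be a free vertex and $W$ a tile of an optimal packing.*

(a) *If $x$ is an end of $W$, then $u$ has a neighbour in $W-x$.*

(b) *If $W$ is short, then $d(u,W)\ge2$.*

(c) *If $d(u,W)=0$, then $W$ is full and independent. Swapping $u$ with any vertex of $W$ gives an optimal packing.*

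(d) *If $u$ has exactly one neighbour $z$ in $W$, then $z$ is not an end. Swapping $u$ with $z$, or with any end of $W$, gives an optimal packing.*

(e) *If $W$ is loose and $d(u,W)\le1$, then swapping $u$ with any vertex of $W$ gives a maximum packing.*

*Proof.* If (a) failed, $W-x+u$ would be a tile with fewer edges than $W$.

Now suppose that $d(u,W)\le1$. By (a), $u$ is not adjacent to an end of $W$. So $W+u$ induces a matching with $e(W)+d(u,W)$ edges. If $W$ were short, then $W+u$ would be a tile, contradicting maximality. This proves (b).

If $d(u,W)=0$, then $W$ has no ends by (a). So $W+u$ is independent, which gives (c). If $d(u,W)=1$, then deleting an endpoint of any edge of $W+u$ leaves $e(W)$ edges, which gives (d). Finally, if $W$ is loose, then $W+u$ has at most $j$ edges, which gives (e). ∎

### The extremal choice

Choose an optimal packing $\mathcal P$, a free vertex $v$ and a short tile $C\in\mathcal P$ such that

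* **(E1)** the number $b$ of tiles containing no neighbour of $v$ is as large as possible;
* **(E2)** subject to this, $d(v,C)$ is as small as possible.

By (E1), a free vertex of any optimal packing has a neighbour in all but at most $b$ of its tiles.

Let $Z$ be the set of vertices $w\notin C$ such that $C+w$ does not induce a matching. For every other $w\notin C$, the set $C+w$ is a tile. Hence
$$\text{every free vertex of a maximum packing containing $C$ lies in $Z$.}\tag{2}$$
Combining (2) with Lemma 5 gives the following.

**Lemma 6.** *Let $u$ be a free vertex and $W$ a tile of an optimal packing containing $C$. If $d(u,W)\le1$, then one of the following holds.*

(i) *$W$ is loose and $W\subseteq Z$.*

(ii) *$W$ is tight and $u$ has exactly one neighbour $z$ in $W$. The vertex $z$ is not an end, and $Z$ contains $z$ and all ends of $W$.*

*Proof.* By Lemma 5(b), $W$ is full, so $W\ne C$. If $W$ is loose, use Lemma 5(e) and (2). If $W$ is tight, then $d(u,W)=1$ by Lemma 5(c), and we use Lemma 5(d) and (2). ∎

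We fix the following notation for $\mathcal P$.

* $F$ is the set of free vertices, and $f=|F|$.
* $\mathcal B$ is the set of the $b$ tiles containing no neighbour of $v$.
* $\mathcal Q$ is the set of loose tiles contained in $Z$. By Lemma 6, $\mathcal B\subseteq\mathcal Q$. We write $|\mathcal Q|=q=b+p$.
* $\mathcal N$ is the set of tight tiles containing exactly one neighbour of $v$.
* $U$ is the union of $F$ and the tiles in $\mathcal B$. Thus $|U|=f+rb$ and $U\subseteq Z$.

Define a weight $\omega$ on the vertices by
$$\omega(u)=\begin{cases}1&\text{if }u\in U,\\ 1/2&\text{if $u$ is an end of a tile in }\mathcal N,\\ 0&\text{otherwise.}\end{cases}$$
Let $R$ be the set of vertices of positive weight. Its total weight is $f+rb+j|\mathcal N|$.

For $u\in R$ we define a packing $\mathcal P_u$. If $u$ is free, let $\mathcal P_u=\mathcal P$. Otherwise obtain $\mathcal P_u$ from $\mathcal P$ by swapping $v$ and $u$. By Lemma 5(c) and (d), $\mathcal P_u$ is an optimal packing which contains $C$ and in which $u$ is free.

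Call $(u,z)$ a *solo pair* if $u\in R$ and $z$ is the only neighbour of $u$ in some tight tile $W\in\mathcal P$ with $u\notin W$. Let $S$ be the set of second coordinates of solo pairs. Such a tile $W$ also belongs to $\mathcal P_u$, so Lemma 6 gives:
$$\begin{gathered}\text{if $W\in\mathcal P$ meets $S$, then $W$ is tight, no end of $W$ lies in $S$,}\\ \text{and $Z$ contains $S\cap W$ and all ends of $W$.}\end{gathered}\tag{3}$$

The key step is a lower bound on $|S|$. Put
$$\tau=2k-D-2b-p,\qquad L=f+rb+j\tau,\qquad M=D-k+b+\min\{b,p\}.$$

**Lemma 7.** *If $\tau>0$, then $M>0$ and $M|S|\ge\tau L$.*

*Proof.* We count each solo pair $(u,z)$ with weight $\omega(u)$.

*Lower bound.* Fix $u\in R$. In passing from $\mathcal P$ to $\mathcal P_u$, we either change nothing, or replace a tight tile by a tight tile, or replace a member of $\mathcal B$ by a loose tile contained in $Z$. So $\mathcal P_u$ has exactly $q$ loose tiles contained in $Z$. By (E1), $u$ has at least $q-b=p$ neighbours in their union.

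Let $m_u$ be the number of tight tiles of $\mathcal P_u$ containing exactly one neighbour of $u$. By Lemma 6, each of the remaining $k-q-m_u$ tiles contains at least two neighbours of $u$. Therefore
$$D-1\ge p+m_u+2(k-q-m_u),$$
that is, $m_u\ge\tau+1$.

At most one tile of $\mathcal P_u$ is not in $\mathcal P$, so $u$ is the first coordinate of at least $\tau$ solo pairs. Also $|\mathcal N|=m_v\ge\tau$, so $R$ has weight at least $L$. Hence the solo pairs have total weight at least $\tau L>0$.

*Upper bound.* It suffices to show that, for each $z\in S$, the neighbourhood $N(z)$ has weight at most $M$.

Take a solo pair $(u,z)$, and obtain $\mathcal P'$ from $\mathcal P_u$ by swapping $u$ and $z$. By Lemma 5(d), $\mathcal P'$ is optimal. It contains $C$, and $z$ is free in it. Let $\mathcal X$ be the set of tiles of $\mathcal P\setminus\mathcal B$ that also belong to $\mathcal P'$. Then $C\in\mathcal X$ and $|\mathcal X|\ge k-b-2$.

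By (E1), at most $b$ tiles of $\mathcal X$ contain no neighbour of $z$. By Lemma 6, each such tile lies in $\mathcal Q\setminus\mathcal B$. So there are at most $\min\{b,p\}$ of them.

Every other tile $X\in\mathcal X$ satisfies
$$\sum_{w\in N(z)\cap X}(1-\omega(w))\ge1.$$
This is clear if $z$ has a neighbour of weight $0$ in $X$. Otherwise all neighbours of $z$ in $X$ are ends of weight $1/2$, and there are at least two of them by Lemma 5(a). For $X=C$ the sum is at least $2$, by Lemma 5(b).

Summing over $\mathcal X$, we get
$$D-1-\omega(N(z))\ge(k-b-2)-\min\{b,p\}+1.$$
This says that $\omega(N(z))\le M$. ∎

## 4. Proof of Theorem 3 for $j=1$

Here $r\ge5$, and the degree hypothesis is
$$\bigl(r-\tfrac54\bigr)D\le n+1.\tag{4}$$
Short tiles are independent $(r-1)$-sets, loose tiles are independent $r$-sets, and tight tiles are $r$-sets with exactly one edge. The set $Z$ consists of the vertices with at least two neighbours in $C$.

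For $W\in\mathcal P\setminus\{C\}$, put $\phi(W)=e(C+v,W)$.

**Lemma 8.** *Let $W\in\mathcal P\setminus\{C\}$.*

(a) *If $W\in\mathcal Q$, then $\phi(W)\ge2r$.*

(b) *If $W$ is full and $W\notin\mathcal Q$, then $\phi(W)\ge5+2|S\cap W|$.*

(c) *If $W$ is short, then $\phi(W)\ge3$.*

*Proof.* Part (a) holds because $W\subseteq Z$.

If $W$ meets $S$, then by (3) it is tight and contains at least $2+|S\cap W|$ vertices of $Z$. Also $v$ has a neighbour in $W$, by Lemma 5(a). So $\phi(W)\ge5+2|S\cap W|$.

We may therefore assume that $W\notin\mathcal Q$ and $W\cap S=\emptyset$. Then Lemma 6 gives $d(v,W)\ge2$. Let $c_1,c_2$ be two neighbours of $v$ in $C$.

*Case 1: some $c_i$ has no neighbour in $W$.* Suppose that some $w\in W$ has no neighbour in $C+v$. Replace $C$ and $W$ by $C'=C-c_i+w$ and $W-w+c_i$. No edge is created inside a tile, so the new packing is optimal. The vertex $v$ is still free, the tiles of $\mathcal B$ are unchanged, and $d(v,C')=d(v,C)-1$. This contradicts (E1) or (E2).

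So every vertex of $W$ has a neighbour in $C+v$, and $\phi(W)\ge|W|$. This suffices because $r\ge5$.

*Case 2: both $c_1$ and $c_2$ have a neighbour in $W$.* Then $\phi(W)\ge4$, so we need only exclude the possibility that $W$ is full and $\phi(W)=4$. In that event $d(v,W)=2$, and there are exactly two edges between $C$ and $W$, one at $c_1$ and one at $c_2$.

Suppose $W$ is loose. For each of the two neighbours $w$ of $v$ in $W$, the set $W-w+v$ has exactly one edge, so it is a tile. By (2), both neighbours lie in $Z$. Hence $e(C,W)\ge4$, a contradiction.

Suppose $W$ is tight, with edge $x_1x_2$. Each $x_i$ has a neighbour in $C$, since otherwise we could replace $C$ and $W$ by the independent tiles $C+x_i$ and $W-x_i$, contradicting optimality. So, after relabelling, the two edges between $C$ and $W$ are $c_1x_1$ and $c_2x_2$. But then $C-c_1+x_1$ and $W-x_1+c_1$ are both independent. This again contradicts optimality. ∎

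Let $h\ge1$ be the number of short tiles in $\mathcal P$, so that $n=rk-h+f$. We add up the degrees of the $r$ vertices of $C+v$. Edges inside $C+v$ contribute at least $4$. Edges to $F-v$ contribute at least $2(f-1)$. With Lemma 8 we obtain
$$\begin{aligned}r(D-1)&\ge4+2(f-1)+2rq+5(k-q-h)+2|S|+3(h-1)\\&=2n-1-(2r-5)(k-q)+2|S|.\end{aligned}$$
Put $\gamma=r-\frac52$. Since $2(k-q)=D+\tau-p$, this rearranges to
$$\bigl(2r-\tfrac52\bigr)D\ge2n+r-1+2|S|-\gamma(\tau-p).$$
By (4) the left side is at most $2n+2$. Hence
$$2|S|<\gamma(\tau-p).\tag{5}$$
In particular $\tau>p\ge0$, so Lemma 7 applies.

We now bound $M$. By (4), $(r-\frac54)D-rk\le n+1-rk\le f$. Therefore
$$\gamma(D-k)=\bigl(r-\tfrac54\bigr)D-rk+\tfrac54(2k-D)\le f+\tfrac54(\tau+2b+p).$$
Using $M\le D-k+2b$, then $p<\tau$ and $L=f+rb+\tau$, we get
$$\gamma M\le f+\bigl(2r-\tfrac52\bigr)b+\tfrac54(\tau+p)\le2L+\tfrac p2.$$
As $L\ge\tau$, it follows that
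$$\gamma M(\tau-p)\le\bigl(2L+\tfrac p2\bigr)(\tau-p)\le2L\tau-p\bigl(2L-\tfrac\tau2\bigr)\le2L\tau.$$
By Lemma 7, $2L\tau\le2M|S|$ and $M>0$. So $\gamma(\tau-p)\le2|S|$, contradicting (5).

This proves Theorem 3 for $j=1$, and with it Theorem 1. ∎

## 5. Proof of Theorem 3 for $j\ge2$

Put $\varepsilon=j/r\le1/1000$. Since $j\ge2$, the degree hypothesis gives
$$rk+f\ge n\ge(r-j-1)D\ge\bigl(1-\tfrac32\varepsilon\bigr)rD.\tag{6}$$
Also $D\ge3$, because $d(v,C)\ge2$.

Let $C^*$ be the set of ends of $C$, so that $|C^*|\le2j$. For $w\notin C$ put $\psi(w)=d(w,C)+d(w,C^*)$. Every $w\in Z$ has two neighbours in $C$ or a neighbour in $C^*$, so $\psi(w)\ge2$. Hence
$$2|Z|\le\sum_{w\notin C}\psi(w)\le(1+2\varepsilon)rD.\tag{7}$$

We first show that $U$ accounts for almost all of this sum. Define
$$\beta=\frac{|U|}{rD},\qquad\pi=\frac pD,\qquad\mu=\min\{\beta,\pi\},\qquad t=1-3\varepsilon-2\beta-\pi.$$
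Since $\beta D=b+f/r$, inequality (6) yields
$$\tau\ge tD,\qquad L\ge(\beta+\varepsilon t)rD,\qquad M\le\bigl(\beta+\mu+\tfrac32\varepsilon\bigr)D.\tag{8}$$
The set $U$, the set $S$ and the $p$ tiles of $\mathcal Q\setminus\mathcal B$ are pairwise disjoint subsets of $Z$. So (7) gives $2\beta+2\pi+2|S|/(rD)\le1+2\varepsilon$. Equivalently,
$$\pi-t+\frac{2|S|}{rD}\le5\varepsilon.\tag{9}$$

**Lemma 9.** *We have $1-18\varepsilon\le2\beta\le1+2\varepsilon$.*

*Proof.* The upper bound follows from (7). The lower bound is equivalent to $t+\pi\le15\varepsilon$. If $t\le0$, then (9) gives $t+\pi\le5\varepsilon$. So assume $0<t\le1$. By Lemma 7, (8) and (9),
$$\pi+(2\theta-1)t\le5\varepsilon,\qquad\text{where}\quad\theta=\frac{\beta+\varepsilon t}{\beta+\mu+\frac32\varepsilon}.\tag{10}$$

*Case 1: $\beta\ge1/20$.* Since $\mu\le\beta$ and $\frac32\varepsilon\le30\varepsilon\beta$, we have $2\theta\ge1/(1+15\varepsilon)\ge1-15\varepsilon$. So (10) gives $\pi\le20\varepsilon$.

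It follows that $\mu\le400\varepsilon\beta$, and hence $\theta\ge1/(1+430\varepsilon)\ge2/3$. Now (10) gives $\pi+t/3\le5\varepsilon$, so $t+\pi\le15\varepsilon$.

*Case 2: $\beta<1/20$.* We show that this is impossible. Here $t+\pi>0.89$, and
$$\theta\ge\frac{\beta+\varepsilon t}{2\beta+\frac32\varepsilon}\ge\min\Bigl\{\frac12,\frac{2t}3\Bigr\}.$$
If $t\le3/4$, then the left side of (10) is at least
$$(\pi+t)-\bigl(2t-\tfrac43t^2\bigr)>0.89-0.75>5\varepsilon,$$
a contradiction. So $t>3/4$ and $\theta\ge1/2$. Then (10) gives $\pi\le5\varepsilon$, whence $\mu\le5\varepsilon$ and $t>7/8$. Consequently
$$2\theta-1=\frac{(\beta-\mu)+(2t-\frac32)\varepsilon}{(\beta-\mu)+2\mu+\frac32\varepsilon}\ge\frac{(\beta-\mu)+\frac14\varepsilon}{(\beta-\mu)+\frac{23}2\varepsilon}\ge\frac1{46}.$$
Thus $(2\theta-1)t\ge7/368>5\varepsilon$, contradicting (10). ∎

Let $Y=V(\Gamma)\setminus(U\cup C)$. This is the union of the tiles of $\mathcal P$ outside $\mathcal B\cup\{C\}$. By (7) and Lemma 9,
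$$\sum_{u\in U}(\psi(u)-2)+\sum_{w\in Y}\psi(w)\le20\varepsilon rD.\tag{11}$$
All terms on the left are nonnegative. In particular, $e(C,Y)\le20\varepsilon rD$.

Every $u\in U$ has $d(u,C)\ge2$, by Lemma 5(b) applied to $\mathcal P_u$. Call $u\in U$ *simple* if $\psi(u)=2$. A simple vertex therefore has exactly two neighbours in $C$, and neither is an end of $C$.

By (11) and Lemma 9, there are at least $(\frac12-29\varepsilon)rD$ simple vertices. All degrees are less than $D$, so at least $(1-58\varepsilon)r\ge r/2$ vertices of $C$ have a simple neighbour. One of these vertices, say $c$, satisfies $d(c,Y)\le40\varepsilon D$. Fix a simple neighbour $u$ of $c$.

Among the vertices of $Y$,

* at most $40\varepsilon rD$ lie in a tile containing a neighbour of $c$;
* at most $20\varepsilon rD$ have a neighbour in $C$;
* at most $D\le\varepsilon rD$ are adjacent to $u$.

On the other hand, (6), Lemma 9 and $|C|\le r\le rD/3$ give
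$$|Y|\ge\bigl(\tfrac16-\tfrac52\varepsilon\bigr)rD>61\varepsilon rD.$$
So there are a tile $W\subseteq Y$ of $\mathcal P$ and a vertex $w\in W$ such that $c$ has no neighbour in $W$ and $w$ has no neighbour in $C+u$.

Both $C$ and $W$ belong to $\mathcal P_u$, in which $u$ is free. Replace them by
$$C-c+w+u\qquad\text{and}\qquad W-w+c.$$
The second set is a tile, since $c$ has no neighbour in $W$. The first has $|C|+1\le r$ vertices. As $u$ is simple, it induces a matching with $e(C)+1$ edges, so it is also a tile. The new packing covers more vertices than $\mathcal P$, a contradiction. This completes the proof of Theorem 3. ∎

## 6. Finding the packing

**Proposition 10.** *The subgraphs in Theorem 2 can be found in time polynomial in $n$, with an exponent independent of $r$, $j$ and $k$.*

*Proof.* The partition in the Hajnal–Szemerédi theorem can be found in polynomial time [7]. So Section 2 reduces the problem, in polynomial time, to the setting of Theorem 3 with an initial packing given.

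Number the tiles. To *relocate* a vertex means to change the tile containing it, where being free counts as one more location. Every packing that Sections 3–5 compare with $\mathcal P$ arises from $\mathcal P$ by relocating at most four vertices. Four are needed only in the upper bound in Lemma 7 (the vertices $v,u,z$ and one more) and at the end of Section 5 (the vertices $v,u,c,w$).

Suppose the current packing $\mathcal P$ has a free vertex $v$ and a short tile $C$. Give the triple $(\mathcal P,v,C)$ the score
$$\Bigl(\sum_{W\in\mathcal P}|W|,\ \ -\sum_{W\in\mathcal P}e(W),\ \ \bigl|\{W\in\mathcal P:d(v,W)=0\}\bigr|,\ \ -d(v,C)\Bigr),$$
ordered lexicographically. In the proof of Theorem 3, read "maximum" as "having the same first coordinate as $\mathcal P$", and "optimal" as "having the same first two coordinates as $\mathcal P$". The proof then shows that some packing obtained by at most four relocations either covers $\min\{n,rk\}$ vertices or belongs to a triple of larger score.

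Such a packing can be found by exhaustive search in polynomial time. There are only $O(n^4)$ possible scores, so the process ends after polynomially many steps. ∎
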